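\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prob}[1]{{\sf #1}}
\newcommand{\area}{\mathsf{Area}}
\newcommand{\NW}{\mathit{NW}}\newcommand{\NE}{\mathit{NE}}
\newcommand{\SW}{\mathit{SW}}\newcommand{\SE}{\mathit{SE}}
\newcommand{\lo}{\mathsf{lo}}\newcommand{\up}{\mathsf{up}}

\title{Maximum rectilinear convex subsets in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, we find a subset whose rectilinear convex hull has as many of the points as possible on its boundary, in $O(n\log n)$ time and $O(n)$ space. This is optimal among algorithms that access the coordinates through comparisons. We also give $O(n^2)$-time algorithms that find (1) an empty rectilinear convex hull of maximum size, (2) an empty rectilinear convex hull of maximum area, and (3) a rectilinear convex hull of maximum weight, for weights of either sign. The best previous bounds for all four problems were $O(n^3)$ time and $O(n^2)$ space.
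\end{abstract}

\section{Introduction}

The search for large subsets in convex position in a planar point set goes back to Erd\H{o}s and Szekeres~\cite{ES}. Among $n$ points, a largest such subset, a largest empty one, and a convex hull of maximum weight can each be found in $O(n^3)$ time~\cite{CK,AR,Islands}.

We consider the rectilinear versions of these questions. Let $P$ be a set of $n$ points in the plane. The \emph{rectilinear convex hull} $RCH(S)$ of $S\subseteq P$ is what remains of the plane after removing every open axis-parallel quadrant that contains no point of $S$~\cite{Ottmann}. Its \emph{size} is the number of points of $S$ on its boundary, and it is \emph{empty} if no point of $P$ lies in its interior. Gonz\'alez-Aguilar et al.~\cite{GA} posed the following problems.

\smallskip
\noindent\prob{MaxRCH}: Maximize the size of $RCH(S)$ over $S\subseteq P$.

\noindent\prob{MaxEmptyRCH}: Maximize the size of an empty $RCH(S)$.

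\noindent\prob{MaxAreaRCH}: Maximize the area of an empty $RCH(S)$.

\noindent\prob{MaxWeightRCH}: Given real weights on $P$, maximize the total weight of $P\cap RCH(S)$.
\smallskip

They solved each problem in $O(n^3)$ time and $O(n^2)$ space, and we know of no later improvement. The extremal question behind \prob{MaxRCH} is studied by Blake et al.~\cite{Blake}. In terms of permutations, \prob{MaxRCH} asks for a longest subsequence belonging to a fixed pattern class, a type of problem treated by Albert et al.~\cite{Albert}. Yoda et al.~\cite{Yoda} solve the analogue of \prob{MaxWeightRCH} on an $n\times n$ grid of pixels in cubic time, and Barbay et al.~\cite{Barbay} find a rectangle of maximum weight among $n$ points in $O(n^2)$ time.

In Section~\ref{sec:size} we solve \prob{MaxRCH} in $O(n\log n)$ time and $O(n)$ space, and prove a matching lower bound (Theorems~\ref{thm:main} and~\ref{thm:lower}). In Section~\ref{sec:others} we solve the other three problems in $O(n^2)$ time and space (Theorems~\ref{thm:weight} and~\ref{thm:area}). We do not prove that these quadratic bounds are optimal.

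Several ingredients have earlier sources. Lemma~\ref{lem:formula} is in the spirit of the max-plus relations between flows in planar networks~\cite{DKK}. Lemma~\ref{lem:cyclic} uses the divide-and-conquer on non-crossing paths of Reif~\cite{Reif} and Maes~\cite{Maes}; related range problems for increasing subsequences are solved with $O(n\log^2 n)$ preprocessing in~\cite{Tiskin,Korogi}. Lemma~\ref{lem:lis} combines wavelet trees~\cite{GGV} and table look-up with a renaming of blocks reminiscent of~\cite{CP}. Section~\ref{sec:weight} shrinks a grid during recursion, as in~\cite{Barbay}. Section~\ref{sec:area} keeps the plan of~\cite{GA}, which joins two regions bounded by three staircases each, and speeds up both the construction and the join.

\section{Some notation and definitions}

As in~\cite{GA}, no two points of $P$ share a coordinate. We write $p\prec q$ if $p_x<q_x$ and $p_y<q_y$, and $p\prec' q$ if $p_x<q_x$ and $p_y>q_y$. An \emph{increasing} (resp., \emph{decreasing}) \emph{chain} is a possibly empty set totally ordered by $\prec$ (resp., $\prec'$). The open box with opposite corners $p,q$ is $B(p,q)$, and $B(p,p)=\emptyset$. A region is \emph{free} if it contains no point of $P$. Brackets $[\cdot]$ around a condition denote its indicator.

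The open quadrants with apex $z$ are $Q_1(z),\dots,Q_4(z)$, in the order north-east, north-west, south-west, south-east. A point of $S\cap Q_i(z)$ is an \emph{$i$-witness} of $z$. Then $z\in RCH(S)$ if and only if all four closed quadrants at $z$ meet $S$, and $z$ is interior to $RCH(S)$ if and only if it has witnesses of all four kinds. Call $S$ \emph{rectilinear convex} if each of its points lacks some kind of witness. Deleting the interior points of a set leaves a rectilinear convex set, so \prob{MaxRCH} asks for a largest rectilinear convex subset of $P$.

We use a RAM with real inputs and integer words of $\Theta(\log n)$ bits, and the following results.
\begin{enumerate}
\item[(F1)] A largest subset of $n$ points that is a union of two decreasing chains can be found in $O(n\log n)$ time and $O(n)$ space~\cite{LSL,FW}.
\item[(F2)] Let $M$ be a $k\times k$ matrix with constant-time access that is \emph{inverse Monge}, that is, $M(i,j)+M(i',j')\ge M(i,j')+M(i',j)$ for $i<i'$ and $j<j'$. For any vector $F$, all the values $\max_i\{F(i)+M(i,j)\}$ can be found in $O(k)$ time~\cite{SMAWK}.
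\item[(F3)] Computing the length of a longest increasing subsequence of $n$ distinct numbers requires $\Omega(n\log n)$ comparisons~\cite{Fredman}.
\end{enumerate}

\section{Rectilinear convex hull of maximum size}\label{sec:size}

After sorting, we may assume $P\subseteq\{1,\dots,n\}^2$. A \emph{frame} is a tuple $\kappa=(a,b,c,d)\in\{0,\dots,n\}^4$. It defines the half-planes
\[
H_a=\{y\le a\},\qquad H_b=\{x\le b\},\qquad H_c=\{y>c\},\qquad H_d=\{x>d\}
\]
and the regions
\[
\SW=H_a\cap H_b,\qquad \NE=H_c\cap H_d,\qquad \NW=\{x\le d,\ y>a\},\qquad \SE=\{x>b,\ y\le c\}.
\]
The set $\SW\cup\NE$ is disjoint from $\NW\cup\SE$, but opposite regions may overlap.

\begin{lemma}\label{lem:four}
A set $S\subseteq P$ is rectilinear convex if and only if, for some frame, it is a union of two decreasing chains, in $\SW$ and $\NE$, and two increasing chains, in $\NW$ and $\SE$.
\end{lemma}

\begin{proof}
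Let $S$ be such a union and, by symmetry, let $p$ belong to the chain in $\NW$. As $Q_2(p)\subseteq\NW$, a $2$-witness $q$ of $p$ can only belong to the chain in $\SE$. In that case $Q_4(p)\subseteq Q_4(q)\subseteq\SE$, so $Q_4(p)$ meets none of the four chains.

Conversely, let $a,c$ be the ordinates of the leftmost and rightmost points of $S$, and $b,d$ the abscissas of the lowest and highest points. The points without a $3$-witness form a decreasing chain in $\SW$, which includes the leftmost and lowest points. Of the other points, those without a $2$-witness form an increasing chain in $\NW$, and those without a $4$-witness form one in $\SE$. The highest and rightmost points have now been used, and the rest form a decreasing chain in $\NE$.
\end{proof}

Let $W(\kappa)$ be the largest size of a union of a decreasing chain in $P\cap\SW$ and one in $P\cap\NE$. Define $W'(\kappa)$ likewise for increasing chains in $\NW$ and $\SE$. We have to maximize $W(\kappa)+W'(\kappa)$. The difficulty is that opposite chains compete for points. The first step removes this competition for one of the two pairs. The second step handles the case in which both chains of the other pair meet a fixed longest chain. The third step handles the remaining case.

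\medskip\noindent{\bf The first step:} A \emph{route} is a nonincreasing function $f$ from $\{0,\dots,n\}$ to itself. It \emph{collects} the point $(x,y)\in P$ if $f(x)<y\le f(x-1)$. The collected points form a decreasing chain $C(f)$. Any other point is \emph{below} $f$, if $y\le f(x)$, or \emph{above} $f$, if $y>f(x-1)$. We have
\begin{equation}\label{eq:modular}
[(x,y)\in C(f)]=[y\le f(x-1)]-[y\le f(x)].
\end{equation}
Hence, if several routes are replaced by their pointwise order statistics, every point is collected as many times as before. The conditions
\[
(a)\ f(0)\le a,\qquad (b)\ f(b)=0,\qquad (c)\ f(n)\ge c,\qquad (d)\ f(d)=n
\]
confine $C(f)$ to $H_a,H_b,H_c,H_d$, respectively. The first two pass to smaller routes and the last two to larger routes.

Conversely, let $(x_1,y_1)\prec'\dots\prec'(x_k,y_k)$ be a nonempty chain in $P$. Put $f(t)=y_{i+1}$ for $x_i\le t<x_{i+1}$. For $t<x_1$ use either $y_1$ or $n$, and for $t\ge x_k$ use either $0$ or $y_k-1$. This route collects the chain. It can be made to satisfy one of $(a),(d)$ and one of $(b),(c)$, whenever the chain lies in the corresponding half-planes. Using the constant routes $0$ and $n$ for empty chains, we see that $W(\kappa)$ is the maximum of $|C(f)\cup C(g)|$ over $f$ satisfying $(a),(b)$ and $g$ satisfying $(c),(d)$.

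Fix a longest decreasing chain $\pi$ of $P$, and let $\lambda=|\pi|$.

\begin{lemma}\label{lem:three}
If $f_1\le f_2\le f_3$ are the pointwise order statistics of routes $f,g,h$, then
\[
|C(f_1)\cup C(f_3)|\ \ge\ |C(f)\cup C(g)|+|C(h)|-\lambda .
\]
\end{lemma}

\begin{proof}
Let $\nu(p)$ be the number of the three routes that collect $p$. A point collected by $f_1$ and $f_3$ is collected by $f_2$. Thus
$|C(f_1)\cup C(f_3)|+|C(f_2)|=\sum_p\min\{\nu(p),2\}\ge|C(f)\cup C(g)|+|C(h)|$, and $|C(f_2)|\le\lambda$.
\end{proof}

Fix a route $h$ that collects $\pi$, and use it to define the points above and below $\pi$. Applying Lemma~\ref{lem:three} to $h$ and an optimal pair $f,g$ shows:
\begin{quote}
$(*)$ $W(\kappa)$ is attained by a chain in $\SW$ with no point above $\pi$ and a chain in $\NE$ with no point below $\pi$.
\end{quote}
Fix also a longest increasing chain $\sigma$. By reflection, $W'(\kappa)$ is attained by a chain in $\NW$ with no point below $\sigma$ and a chain in $\SE$ with no point above $\sigma$.

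Draw unbounded strictly monotone polygonal curves through $\sigma$ and $\pi$, and let $o$ be their crossing. The \emph{left half} of either chain consists of its points with $x\le o_x$, and the \emph{right half} of the rest. A half of $\sigma$ is \emph{contested} if it meets both $\NW$ and $\SE$. A half of $\pi$ is \emph{contested} if it meets both $\NE$ and $\SW$.

\begin{lemma}\label{lem:center}
For every frame, at least one of $\sigma$ and $\pi$ has no contested half.
\end{lemma}

\begin{proof}
A contested half forces the following inequalities:
\[
\begin{array}{llll}
\text{left half of }\sigma: & a<o_y,\ b<o_x; \qquad & \text{right half of }\sigma: & c>o_y,\ d>o_x;\\
\text{left half of }\pi: & a\ge o_y,\ d<o_x; & \text{right half of }\pi: & c<o_y,\ b>o_x.
\end{array}
\]
Each case in the first line contradicts each case in the second.
\end{proof}

We run the rest of the algorithm on $P$ and on its mirror image in a vertical line, keeping the same two chains and halves. So we may assume that, for an optimal frame, no half of $\sigma$ is contested.

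Consider the four partitions $P=P_{\NW}\cup P_{\SE}$ in which the points above $\sigma$ go to $P_{\NW}$, those below go to $P_{\SE}$, and each half of $\sigma$ goes entirely to one part. Let $K(a,d)$ and $K'(b,c)$ be the lengths of the longest increasing chains in $P_{\NW}\cap\NW$ and $P_{\SE}\cap\SE$. Always $K+K'\le W'$. For the optimal frame, equality holds if a half is given to $P_{\NW}$ exactly when it meets $\NW$. It therefore suffices to maximize, for each of the four partitions,
\begin{equation}\label{eq:phi}
\Phi(\kappa)=K(a,d)+K'(b,c)+W(\kappa).
\end{equation}

\medskip\noindent{\bf The second step:} Let $u$ name one of the parameters $a,d$, and let $v$ name one of $b,c$. Let $u'$ and $v'$ name the other parameter of each pair. Write $D_u$ and $D_v$ for the lengths of the longest decreasing chains in $P\cap H_u$ and $P\cap H_v$. Write $W^{uv}$ for the value of $W$ when $H_u$ and $H_v$ are replaced by the whole plane. It depends only on the values of $u'$ and $v'$.

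\begin{lemma}\label{lem:formula}
For every frame and each of the four choices of $u,v$,
\begin{equation}\label{eq:formula}
W\ \ge\ W^{uv}+D_u+D_v-2\lambda .
\end{equation}
If $W$ is attained by two disjoint chains that both meet $\pi$, then equality holds for some choice.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:three} to an optimal pair of routes for $W^{uv}$ and a route that satisfies $(u)$ and collects $D_u$ points. The resulting pair $f_1,f_3$ also respects $(u)$. Repeating with $v$ gives~\eqref{eq:formula}. Given the chains on the right side, this construction takes $O(n)$ time.

For the second claim, form an acyclic digraph with an arc of gain $1$ for each point of $P$. All other arcs have gain $0$. Join the head of the arc of $p$ to the tail of the arc of $q$ whenever $p\prec' q$. Add sources $s,a,d$, joined to the tails for the points of $P$, $P\cap H_a$, $P\cap H_d$, respectively. Add sinks $t,b,c$, joined from the heads for the points of $P$, $P\cap H_b$, $P\cap H_c$. The two given chains form a $0/1$ flow $F$, made of paths from $a$ to $b$ and from $d$ to $c$. The chain $\pi$ forms a path $\Pi$ from $s$ to $t$.

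Take the arcs of $F\setminus\Pi$, and the arcs of $\Pi\setminus F$ reversed and with negated gains. Their total gain is $W-\lambda$. They decompose into cycles and three paths from $\{a,d,t\}$ to $\{b,c,s\}$ with distinct endpoints. For each piece $Z$ of the decomposition, $\Pi+Z$ is a $0/1$ flow in the acyclic digraph. If $Z$ is a cycle, then $\Pi+Z$ is a path from $s$ to $t$, so $Z$ has gain at most $0$. No piece runs from $t$ to $s$: otherwise $\Pi+Z$ would be a circulation, and it would be nonzero because it contains the arcs common to $F$ and $\Pi$.

Hence, for some choice of $u,v$, the paths run from $u$ to $s$, from $t$ to $v$, and from $u'$ to $v'$. Adding $\Pi$ to the first gives a chain in $H_u$, so the first has gain at most $D_u-\lambda$. Likewise the second has gain at most $D_v-\lambda$. Adding $\Pi$ to the third gives two disjoint nonempty chains, starting at $s,u'$ and ending at $t,v'$ in some order. Collect them by two routes, so that one satisfies $(u')$ and one, possibly the same, satisfies $(v')$. The minimum and maximum of these routes are feasible for $W^{uv}$ and collect the same union. So the third path has gain at most $W^{uv}-\lambda$. Summing gives the reverse of~\eqref{eq:formula}.
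\end{proof}

\begin{lemma}\label{lem:twochain}
For each choice of $u,v$, a frame maximizing $K+K'+W^{uv}+D_u+D_v$, together with chains attaining these terms, can be found in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
Put $\xi(u')=\max_u(K+D_u)$ and $\eta(v')=\max_v(K'+D_v)$. We must maximize $\xi+W^{uv}+\eta$. All values of $D_u,D_v,\xi,\eta$ are found by standard sweeps. For instance, let $u=a$. For $p\in P_{\NW}$, let $e(p)$ be one plus the maximum of $D_a$ at $a=p_y-1$ and of $e(q)$ over $q\in P_{\NW}$ with $q\prec p$. Then $\xi(d)$ is the maximum of $\lambda$ and of $e(p)$ over $p_x\le d$. The other cases are symmetric.

When $H_{u'}$ loses one row or column, $\NW$ gains at most one point, so $\xi$ increases by $0$ or $1$. The same holds for $H_{v'}$ and $\eta$. For every increase, add an auxiliary point beside the square $[0,n+1]^2$ as follows:
\begin{itemize}
\item for $d$ and the loss of column $x$, above the square at abscissa $x+\frac13$;
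\item for $c$ and the loss of row $y$, to its right at ordinate $y+\frac13$;
\item for $a$ and the loss of row $y$, to its left at ordinate $y-\frac13$;
\item for $b$ and the loss of column $x$, below it at abscissa $x-\frac13$.
\end{itemize}
Choose the remaining coordinates so that the points on each side form a decreasing chain. Call the enlarged set $P^+$. For given values of $u',v'$, call an auxiliary point \emph{active} if its row or column has been lost. There are $\xi(u')+\eta(v')-\min\xi-\min\eta$ active points.

Active points for $a,b$ extend any decreasing chain confined to the corresponding half-planes, and so do active points for $c,d$. Thus any pair of chains for $W^{uv}$, with all active points added, is a union of two decreasing chains in $P^+$.

Conversely, let $Z\subseteq P^+$ be a union of two decreasing chains, so that it has no increasing triple. Choose the largest half-planes $H_{u'},H_{v'}$ for which all auxiliary points of $Z$ are active. Let $A$ consist of the points of $Z\cap P$ that have a $1$-witness in $Z$, and let $A'=(Z\cap P)\setminus A$. Both are decreasing chains. For a remaining parameter $c$ or $d$, a point of $Z\cap P$ outside its half-plane has an auxiliary $1$-witness, and so is not in $A'$. For $a$ or $b$, such a point has an auxiliary $3$-witness, and so is not in $A$. Hence $A,A'$ are feasible for $W^{uv}$. The lemma follows by applying (F1) to $P^+$.
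\end{proof}

\medskip\noindent{\bf The third step:} Take the chains in $(*)$ for a frame maximizing $\Phi$, and delete their common points from one of them. If both still meet $\pi$, Lemmas~\ref{lem:formula} and~\ref{lem:twochain} find a solution of value $\max\Phi$. Otherwise they lie in the two parts of a partition $P=P_{\SW}\cup P_{\NE}$ that separates the points below $\pi$ from those above and puts all of $\pi$ in one part. There are two such partitions. For each, we need the largest total size of four chains that fit a common frame and are drawn from $P_{\NW},P_{\NE},P_{\SE},P_{\SW}$, respectively.

Map these four sets by sending $(x,y)$ to
\[
(x,y),\qquad (x,\,2n+1-y),\qquad (2n+1-x,\,2n+1-y),\qquad (2n+1-x,\,2n+y),
\]
respectively, and add all translates by multiples of $\tau=(2n,2n)$. All four chains become increasing. Their translates together form one increasing chain exactly when the $\NW$ chain is left of the $\NE$ chain, the $\NE$ chain is above the $\SE$ chain, the $\SE$ chain is right of the $\SW$ chain, and the $\SW$ chain is below the $\NW$ chain. These four conditions say that suitable $d,c,b,a$ exist.

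Break ties so that tied points form decreasing pairs, and pass to ranks. With $N=2n$, we obtain a $\tau$-invariant set $U\subset\mathbb Z^2$ with one point in every row and column, and with $|y-x|=O(N)$. We seek a $\tau$-invariant increasing chain in $U$ with the most points per period. The next lemma saves a logarithmic factor in this search.

\begin{lemma}\label{lem:lis}
A set $V$ of $m$ points with distinct coordinates can be preprocessed in $O(m\log m)$ time and $O(m)$ space so that the following holds. Each $X\subseteq V$ has an \emph{index} of $O(|X|+1)$ words, and the index of $V$ is available. From the index of $X$ one can compute, in $O(|X|+1)$ time, the index of any given subset of $X$, and a longest increasing chain of $X$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log_2m\rceil$.

\emph{Scans.} A scan is a run of a fixed finite automaton with constantly many one-way binary input and output tapes and constantly many counters. In a step it may change each counter by one and test its sign. The effect of $\varepsilon\ell$ steps is determined by the state, the next $\varepsilon\ell$ bits of each input, and the counters truncated to $[-\varepsilon\ell,\varepsilon\ell]$. For a small constant $\varepsilon$, all these effects can be tabulated in $O(m)$ time. With bit strings packed into words, a scan of $k$ steps then takes $O(1+k/\ell)$ time.

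Encode an integer sequence by its first term and its consecutive differences, in signed unary. On codes of length $O(k)$, each of the following is a scan of $O(k)$ steps:
\begin{itemize}
\item termwise sum, difference or maximum, prefix maxima, and the running count of increases;
\item restriction to the positions marked in a bit string, and the converse extension, which repeats the last marked term and is $0$ before the first;
\item reading one term, and converting between positions and ranks of marked positions.
\end{itemize}
For the maxima, a counter holds the difference of the two quantities being compared.

\emph{The index.} Fix a balanced binary tree of vertical slabs on $V$. For $X$, cut it off at the first nodes containing at most $\ell$ points of $X$. An internal node stores one bit for each of its points, in $y$-order, telling which child contains that point. A leaf lists its points in $x$-order with their $y$-ranks in the leaf. We also store $X$ sorted by each coordinate. There are at most $\ell$ levels of internal nodes, each with at most $|X|/\ell$ nodes and $|X|$ bits. Hence linear-length scans at all internal nodes take $O(|X|)$ time in total. To pass to a subset, push its membership string down the tree by scans, filtering the stored strings. Then fill the new leaves from the two sorted lists.

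\emph{Chains.} Let a node contain $p_1,\dots,p_k$ in $y$-order, and let $g$ be a nondecreasing sequence of length $k$. At position $i$, give a nonempty increasing chain $C\subseteq\{p_1,\dots,p_i\}$ with first point $p_j$ the value $g_j+|C|$. Give the empty chain the value $g_i$. For a subset $Y$ of the node's points, let $(T_Yg)_i$ be the best value at $i$ of a chain in $Y$. The sequence $T_Yg$ is nondecreasing, and $T_{Y\cup Y'}=T_{Y'}T_Y$ if $Y$ is left of $Y'$.

Each node receives a sequence with terms in $[0,2k]$ and applies the operators of its children from left to right. The root receives zeros, and a leaf treats each of its points as a child. All terms stay in $[0,3k]$. For a child $Y$, let $\bar g$ be the restriction of the current sequence $g$ to $Y$. Then $T_Yg$ is the termwise maximum of $g$ and the extension of $T_Y\bar g$. For a single point, $T_Y\bar g=\bar g+1$.

Before recursing into any other child, we shrink $\bar g$. Put $r_i=\max_{j\le i}(\bar g_j-j)$, and call a maximal run of equal $r_i$ a \emph{block}. Let $i$ lie in the $\rho_i$-th block, and set $\tilde g=\bar g-r+\rho$. This sequence is nondecreasing, and $0\le\tilde g_i\le i+\rho_i\le2|Y|$. If $i$ starts a block and $j<i$, then
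\[
\bar g_j+(i-j)<\bar g_i\qquad\text{and}\qquad\tilde g_j+(i-j)<\tilde g_i .
\]
So for both sequences, at any position in this block, a chain starting before $i$ is strictly worse than its possibly empty part from $i$ on. Within a block the sequences differ by a constant. They therefore have the same optimal chains at every position, and $T_Y\bar g=T_Y\tilde g+r-\rho$. We send $\tilde g$ to the child.

This takes a constant number of scans per child. In a leaf each scan takes constant time, so the total is $O(|X|+1)$.

To recover a chain, keep all the sequences and start at the last position of the root. At a node with current position $i$, visit the children from right to left. If a child increased the $i$-th term, recursively obtain its optimal chain at its last position not exceeding $i$. Then move $i$ to the first point of that chain. This obeys the same time bound.
\end{proof}

\begin{lemma}\label{lem:cyclic}
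A $\tau$-invariant increasing chain in $U$ with the most points per period can be found in $O(N\log N)$ time and $O(N)$ space.
\end{lemma}

\begin{proof}
A \emph{closed route} is a nondecreasing $f:\mathbb Z\to\mathbb Z$ with $f(t+N)=f(t)+N$. It collects $(x,y)\in U$ if $f(x-1)<y\le f(x)$. The collected points form an invariant increasing chain; let $|f|$ count those with $1\le x\le N$. Every nonempty invariant chain is collected by a closed route with $|f(0)|=O(N)$: let $f(t)$ be the ordinate of its last point with $x\le t$. As in~\eqref{eq:modular},
\begin{equation}\label{eq:closed}
|\min(f,g)|+|\max(f,g)|=|f|+|g|.
\end{equation}
Call $f$ \emph{optimal} if it maximizes $|f|$ for its value $f(0)=z$. An optimal route is obtained in the same way from a longest increasing chain of $U$ in $(0,N]\times(z,z+N]$, taking the value $z$ on $[0,N)$ before the first point.

A subproblem is a pair $f\le g$ of optimal routes, with the point set
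\[
X=\{(x,y)\in U:\ 1\le x\le N,\ f(x-1)<y\le g(x)\}.
\]
It is responsible for the starting values between $f(0)$ and $g(0)$. Initially $f(0)=-\gamma N$ and $g(0)=\gamma N$ for a large constant $\gamma$, which ensures $f\le g$. If $h$ is optimal and $f(0)\le h(0)\le g(0)$, then two applications of~\eqref{eq:closed} show that $\max(f,\min(h,g))$ is optimal with the same starting value. It lies between $f$ and $g$, so it collects only points of $X$ and their translates.

If $g(0)-f(0)\le1$, we stop. If $f$ and $g$ collect a common point $p\in X$, then every route between them collects $p$. We then compute a longest chain of $X\cup(X+\tau)$ in $B(p,p+\tau)$, add $p$, record the resulting invariant chain, and stop. Otherwise we compute an optimal route $h$ for the middle starting value, using only $X$, and record its chain. We clamp $h$ between $f$ and $g$ as above and recurse on $(f,h)$ and $(h,g)$. The longest recorded chain, counting those of the two initial routes, is the answer.

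A subproblem stores a route $f$ only through the bits $[y\le f(x-1)]$ and $[y\le f(x)]$ for $(x,y)\in X$. The bits of a minimum or maximum of routes are Boolean combinations of these. It also stores the index of $X\cup(X+\tau)$ from Lemma~\ref{lem:lis}, where $V$ consists of two periods of $U$. So it is processed, and its children are built, in $O(|X|+1)$ time.

The subproblems at one depth satisfy $f_1\le g_1\le f_2\le g_2\le\cdots$. If a point lies in $X_i$ and $X_k$ and $i<j<k$, then both $f_j$ and $g_j$ collect it, and subproblem $j$ is not subdivided. Thus a point lies in at most two subdivided subproblems per depth. Since a child's set is contained in its parent's, each depth takes $O(N)$ time and space. There are $O(\log N)$ depths, and we keep only two at a time.
\end{proof}

\begin{theorem}\label{thm:main}
\prob{MaxRCH} can be solved in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

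\begin{proof}
For each of the two mirror images and each of the four partitions in the first step, we apply Lemma~\ref{lem:twochain} four times and Lemma~\ref{lem:cyclic} twice. The outputs of Lemma~\ref{lem:twochain} are turned into chains for $W$ as in the proof of~\eqref{eq:formula}. Every candidate is rectilinear convex by Lemma~\ref{lem:four}, and we have shown that one of them is optimal.
\end{proof}

The coordinates are used only for sorting. If Lemma~\ref{lem:lis} is replaced by the usual algorithm for longest increasing subsequences, no packed words are needed and the time is $O(n\log^2n)$.

\begin{theorem}\label{thm:lower}
Every algorithm for \prob{MaxRCH} that accesses the coordinates only through comparisons makes $\Omega(n\log n)$ comparisons in the worst case.
\end{theorem}

\begin{proof}
Given distinct numbers $z_1,\dots,z_m$, let $X=\{(i,z_i)\}$ and let $L$ be the length of its longest increasing chain. Add three increasing chains of $m$ points each, lying north-east, south-west and south-east of all of $X$. Together with a longest chain of $X$ they form a union of two increasing chains. This union has size $3m+L$ and is rectilinear convex by Lemma~\ref{lem:four}. A rectilinear convex set containing two points $p\prec' q$ of $X$ misses one added chain entirely, since otherwise $q$ has all four witnesses. It then has at most $3m$ points. So the optimum is $3m+L$, and (F3) applies.
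\end{proof}

\section{Weighted and empty rectilinear convex hulls}\label{sec:others}

\subsection{Maximum weight hull and maximum size empty hull}\label{sec:weight}

We solve a common generalization of the two problems. In rank coordinates, write $P=\{p_t=(t,y_t):1\le t\le n\}$. Let $p_t$ contribute $\beta_t$ if it is on the boundary of $RCH(S)$, and $\omega_t\le\beta_t$ if it is in the interior. We maximize the total contribution. Taking $\beta_t=1$ and $\omega_t=-n$ gives \prob{MaxEmptyRCH}, and taking $\beta_t=\omega_t$ gives \prob{MaxWeightRCH}. We allow $S=\emptyset$. If this is optimal and a nonempty set is required, a point of largest $\beta_t$ is the answer.

\medskip\noindent{\bf The first step:} A \emph{state} is a pair $(j,i)\in\{0,\dots,2n+2\}^2$. Its \emph{heights} are $\lo(j)=|n+1-j|$ and $\up(i)=n+1-|n+1-i|$. States are ordered coordinatewise. Define
\[
\phi_t(j,i)=\begin{cases}
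\omega_t&\text{if }\lo(j)<y_t<\up(i),\\
\beta_t&\text{if }\lo(j)\le y_t\le\up(i)\text{ with at least one equality},\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:states}
The optimum equals the maximum of $\sum_t\phi_t(z_t)$ over states $z_1\le\dots\le z_n$.
\end{lemma}

\begin{proof}
Nondecreasing sequences of states describe exactly the pairs of height sequences in which the upper one weakly rises and then falls, and the lower one weakly falls and then rises. Given $S$, let the upper height at $t$ be the smaller of $\max\{y_s:p_s\in S,\ s\le t\}$ and $\max\{y_s:p_s\in S,\ s\ge t\}$, with $\max\emptyset=0$. Define the lower height symmetrically. Then $\phi_t$ is the contribution of $p_t$.

Conversely, given states, let $S$ consist of the points lying weakly between their two heights. By unimodality, the heights derived from $S$ are no higher for the upper sequence and no lower for the lower one. Hence $P\cap RCH(S)=S$, and points that scored $\beta_t$ through an equality lie on the boundary. As $\omega_t\le\beta_t$, the value of $S$ is at least $\sum_t\phi_t(z_t)$.
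\end{proof}

\noindent{\bf The second step:} For an interval $I=[s,e]$ of indices and a nondecreasing function $F$ on states, let
\[
(T_IF)(z)=\max\Big\{F(z_{s-1})+\sum_{t\in I}\phi_t(z_t)\ :\ z_{s-1}\le z_s\le\dots\le z_e\le z\Big\}.
\]
This function is nondecreasing, and $T_I$ is the composition of the operators of the two halves of $I$. We want $T_{[1,n]}$ applied to the zero function.

Let $\Gamma_I$ be the grid of states with both heights in $\{0,n+1\}\cup\{y_t-1,y_t,y_t+1:t\in I\}$. It has $O(|I|)$ rows and columns. In either coordinate, call a value \emph{$I$-critical} if its height is $y_t$ for some $t\in I$. The \emph{$I$-classes} are the single critical values and the maximal runs of other values. For $t\in I$, $\phi_t$ depends only on the classes of its arguments. The first and last value of every class occur in $\Gamma_I$. Rounding all states up therefore shows that, on any grid $\Gamma_{I'}$ with $I'\supseteq I$, we can evaluate $T_IF$ using only states of that grid.

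We need one auxiliary table. Let $\psi_t(i)$ be $\omega_t$, $\beta_t$ or $0$ according as $\up(i)$ is greater than, equal to or less than $y_t$. For $i'\le i$, let $M_I(i',i)$ be the maximum of $\sum_{t\in I}\psi_t(i_t)$ over $i'\le i_s\le\dots\le i_e\le i$. Taking termwise minima and maxima of two optimal sequences proves the inverse Monge inequality whenever its four entries are defined. Setting $M_I(i',i)=-L(i'-i)^2$ for $i'>i$, with $L$ symbolically large, makes the whole matrix inverse Monge.

The defined entries depend only on classes, so we store them only for values occurring in $\Gamma_I$. The table $M_I$ is the max-plus product of the tables of the two halves of $I$, and (F2) computes it in $O(|I|^2)$ time. A symmetric table is kept for the lower coordinate.

\begin{lemma}\label{lem:lift}
Let $J$ be a half of $I$. Given a nondecreasing $F$ on $\Gamma_I$ and the values of $T_JF$ on $\Gamma_J$, we can compute $T_JF$ on $\Gamma_I$ in $O(|I|^2)$ time.
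\end{lemma}

\begin{proof}
Classes refer to $J$. Consider an optimal sequence for a target $(j,i)\in\Gamma_I$. Suppose that $j$ is not critical and the first coordinate starts in the class of $j$. Then we may set the first coordinate to $j$ throughout, which keeps all scores and does not decrease the initial value of $F$. The same holds for the second coordinate. If neither case applies, let $z^-\in\Gamma_J$ consist of the first values of the classes of $j$ and $i$. The initial state is at most $z^-$, and replacing every state by its minimum with $z^-$ keeps the value. So $(T_JF)(j,i)=(T_JF)(z^-)$, which is given.

It remains to optimize, for each noncritical $j$, over the sequences whose first coordinate is constantly $j$; the other coordinate is symmetric. Let $R$ be the interval of grid values $i$ with $\up(i)\ge\lo(j)$. All scores $\phi_t(j,i)$, $t\in J$, vanish outside $R$ and at its two ends. For $i\in R$,
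\[
\phi_t(j,i)=\psi_t(i)-\omega_t\,[y_t<\lo(j)].
\]
If a sequence starts after $R$, or its target is before $R$, it scores zero and has value at most $F(j,i)$. Any other sequence can be clamped into $R$ without losing value or passing its target. So the best values in row $j$ are the prefix maxima of the following candidates: $F(j,i)$ for $i\notin R$, and
\[
\max_{i'\in R,\ i'\le i}\{F(j,i')+M_J(i',i)\}-\sum_{t\in J}\omega_t\,[y_t<\lo(j)]
\]
for $i\in R$. By (F2), a row takes $O(|I|)$ time. Every candidate comes from a feasible sequence, so the best candidate at each state is $T_JF$.
\end{proof}

\begin{theorem}\label{thm:weight}
\prob{MaxEmptyRCH} and \prob{MaxWeightRCH} can be solved in $O(n^2)$ time and space.
\end{theorem}

\begin{proof}
To apply $T_I$ on $\Gamma_I$, treat the two halves $J$ of $I$ in order. For each, restrict the current function to $\Gamma_J$, apply $T_J$ recursively, and use Lemma~\ref{lem:lift}. A single index takes constant time. Including the auxiliary tables, the cost for $k$ indices satisfies $t(k)=2t(k/2)+O(k^2)$, so it is $O(k^2)$. Recording the maximizers yields an optimal sequence of states, and Lemma~\ref{lem:states} turns it into a set $S$.
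\end{proof}

\subsection{Maximum area empty hull}\label{sec:area}

We return to the original coordinates and use the grid formed by the horizontal and vertical lines through $P$. For a nonempty $S\subseteq P$, let $\Omega(S)$ be the set of locations with $1$-, $2$- and $3$-witnesses in $S$. If $q$ is the lowest and $p$ the rightmost point of $S$, its \emph{corner} is $o=(p_x,q_y)$, and $\Omega(S)\subseteq Q_2(o)$. Let $G(o)=G(q,p)$ be the largest area of a free $\Omega(S)$ over sets with corner $o$. It is $-\infty$ unless $q\prec p$ or $q=p$.

Define $\Omega'(S)$ and $G'(o')$ by a half-turn. They use $3$-, $4$- and $1$-witnesses and the corner $o'=(q'_x,p'_y)$, where $q'$ is the leftmost and $p'$ the highest point.

\medskip\noindent{\bf The first step:} We compute $G$; the table $G'$ is symmetric. Let $E(q,p)$ be defined like $G(q,p)$, but only over $S\subseteq B(q,p)\cup\{q,p\}$. For these sets, $\Omega(S)$ is the part of $B(q,p)$ that has a $2$-witness. The best choice takes all points of the box that have no point of $P\cap B(q,p)$ to their south-east. So $E(q,p)=0$ if the box is free. Otherwise
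\[
E(q,p)=E(q,r)+(p_x-r_x)(r_y-q_y),
\]
where $r$ is the rightmost point of $P$ in the box.

\begin{lemma}\label{lem:G}
For $q\prec p$ or $q=p$, and $o=(p_x,q_y)$, the value $G(q,p)$ is the maximum of:
\begin{enumerate}
\item[(A)] $E(q,p)$;
\item[(B)] $G(q,r)+(p_x-r_x)(p_y-q_y)$, over $r\in P$ with $q\prec r\prec' p$ and $B(r,o)$ free;
\item[(C)] $G(r,p)+(p_x-q_x)(r_y-q_y)$, over $r\in P$ with $r\prec' q$, $r\prec p$ and $B(r,o)$ free;
\item[(D)] $G(o^*)+\area(B(q,p))$, over grid vertices $o^*\prec'(q_x,p_y)$, provided that $B(q,p)$ is free.
\end{enumerate}
All values of $G$ can be computed in $O(n^2)$ time.
\end{lemma}

\begin{proof}
In (B), adding $p$ to a set with corner $(r_x,q_y)$ adds the rectangle $[r_x,p_x)\times(q_y,p_y)$ to $\Omega$. This is allowed as soon as that rectangle is free; call this the \emph{weak} form of (B). Case (C) is symmetric. In (D), adding $q$ and $p$ adds exactly $B(q,p)$. So every term is attained by a feasible set.

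Conversely, let $S$ be optimal. If $q=p$, then (A) or (D) applies, so let $q\ne p$. Suppose that $S$ has a point higher than $p$, and let $r$ be the rightmost point of $S\setminus\{p\}$. Then $r\notin B(q,p)$, since otherwise $r\in\Omega(S)$. So either the weak form of (B) applies, or $r=q$. Symmetrically, if $S$ has a point left of $q$, then either the weak form of (C) applies, or $p$ is the second lowest point. If neither weak form applies, then $S\setminus\{q,p\}$ lies in $B(q,p)$ or lies north-west of $(q_x,p_y)$. These are cases (A) and (D).

Suppose that the weak form of (B) holds for $r$, but $B(r,o)$ is not free. Let $r'$ be the lowest point of $P$ in $B(r,o)$; it lies in $B(r,p)$. The weak steps from $r$ to $r'$ and from $r'$ to $p$ are both allowed, and together they add more area. Hence (B) suffices as stated, and so does (C).

For fixed $q$, list $q$ and the points of $P\cap Q_1(q)$ from left to right. In (B), $p$ is the first point after $r$ that is lower than $r$. In the recurrence for $E$, $r$ is the last point before $p$ that is lower than $p$, and this point is $q$ exactly when the box is free. One pass with a stack finds all these pairs. Thus there are $O(n^2)$ terms of type (B), and symmetrically of type (C). We process the corners from left to right, and from top to bottom within a column. Two-dimensional prefix maxima give each term (D) in constant time.
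\end{proof}

\noindent{\bf The second step:} For grid vertices $o,o'$, let $\mathcal B$ be the closed box that they span, and put
\[
\Lambda(o,o')=G(o)+G'(o')+(o'_x-o_x)(o'_y-o_y).
\]

\begin{lemma}\label{lem:join}
If $o\prec' o'$, there is an empty hull of area at least $G(o)+G'(o')$. If $\mathcal B$ is free, there is one of area at least $\Lambda(o,o')$. Conversely, for $n\ge2$ and for $P$ or its mirror image, the optimum is attained by the first expression with $o\prec' o'$, or by the second with $o\prec o'$ and $\mathcal B$ free.
\end{lemma}

\begin{proof}
Let $S_1$ have corner $o$, defined by $q,p$, and let $S_2$ have corner $o'$, defined by $q',p'$. Suppose that $p\prec' p'$ and $q\prec' q'$, and let $H$ be the interior of $RCH(S_1\cup S_2)$. We claim that, outside $\mathcal B$, the set $H$ is the disjoint union of $\Omega(S_1)$ and $\Omega'(S_2)$.

Let $z$ be left of $\mathcal B$. Then $z\notin\Omega'(S_2)$, and all its $2$- and $3$-witnesses lie in $S_1$. If it has a $1$-witness in $S_2$, then $p$ is one as well. If it has a $3$-witness, then $q'$ is a $4$-witness. So $z\in H$ if and only if $z\in\Omega(S_1)$. The other three sides are symmetric, which proves the claim.

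Now take sets attaining $G(o)$ and $G'(o')$. If $o\prec' o'$, the two assumed relations hold, and none of $H,\Omega(S_1),\Omega'(S_2)$ meets $\mathcal B$. This gives the first assertion, and also the second for this position of $o,o'$.

If $\mathcal B$ is free, then $p,q,q',p'$ lie strictly above, left of, below and right of $\mathcal B$, respectively. So the relations hold again, and $H$ is free by the claim. If $o\prec o'$ or $o'\prec o$, these four points put the interior of $\mathcal B$ in $H$, while $\Omega(S_1)$ and $\Omega'(S_2)$ miss $\mathcal B$. The area is then $\Lambda(o,o')$. If $o'\prec' o$, then $H\supseteq\Omega(S_1)\cap\Omega'(S_2)$, and inclusion--exclusion inside $\mathcal B$ gives area at least $G(o)+G'(o')-\area(\mathcal B)=\Lambda(o,o')$.

For the converse, let $S$ be optimal with $|S|\ge2$. After a reflection, its highest point is left of its lowest point. Let $q'$ be the first point of $S$ to the right of the highest that has no $3$-witness, and let $p$ precede it in the $x$-order of $S$. Then $p$ has no $1$-witness: either it is the highest point, or it has witnesses of the other three kinds. Split $S$ between $p$ and $q'$ into $S_1,S_2$. We have $p\prec' p'$, $q\prec' q'$ and $o_x<o'_x$, so $o\prec' o'$ or $o\prec o'$. In both cases $\Omega(S_1)$ and $\Omega'(S_2)$ miss $\mathcal B$, so they lie in $H$ and are free. In the first case $H$ misses $\mathcal B$. In the second, $H$ contains the interior of $\mathcal B$, and the four points of $P$ on the lines through its sides lie outside $\mathcal B$. So $\mathcal B$ is free, and in both cases the area of $H$ is at most the stated expression.
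\end{proof}

\begin{theorem}\label{thm:area}
\prob{MaxAreaRCH} can be solved in $O(n^2)$ time and space.
\end{theorem}

\begin{proof}
We treat $P$ and its mirror image. The pairs $o\prec' o'$ are handled by prefix maxima. By Lemma~\ref{lem:join}, it remains to maximize $\Lambda$ over any family of pairs with $\mathcal B$ free that includes all such pairs with $o\prec o'$. We describe how to cover those for which $\mathcal B$ meets at least as many grid columns as rows. Exchanging the axes covers the others.

Number the rows and columns from $1$ to $n$. For rows $y<y'$, delete the columns whose point of $P$ lies in rows $y,\dots,y'$. The maximal runs of remaining columns are the \emph{gaps} of $(y,y')$. A gap is \emph{wide} if it has at least $k=y'-y+1$ columns. Our family consists of all $o$ in row $y$ and $o'$ in row $y'$ whose columns lie, in either order, in one wide gap. If $h$ is the distance between the two rows, the best such pair has value
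\begin{equation}\label{eq:sep}
\max_o\{G(o)-h\,o_x\}+\max_{o'}\{G'(o')+h\,o'_x\}.
\end{equation}

There are at most $n^2$ wide gaps in total. Indeed, assign to a wide gap with first column $x$ the grid vertex in column $x+k-1$ and row $y$. The $k\times k$ block of vertices with this lower right corner is free. It is the largest such block, because column $x-1$ is deleted or does not exist. So the vertex determines $k$, and hence $y'$ and the gap.

To evaluate the first maximum in~\eqref{eq:sep}, fix $y$ and decrease $y'$ from $n$ to $y+1$. Each step restores one column and merges it with at most two gaps. For each gap we keep, as a linked list, the upper convex hull of the points $(o_x,G(o))$ with finite $G(o)$. Lists are merged by concatenating them and deleting nonconvex vertices at the junction. To answer a query, we delete the first vertex while the second is at least as good, and then return the first. This is safe because $h$ only decreases. Each vertex is deleted at most once.

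A new gap stays wide from the step at which $k$ is at most its number of columns until it is merged. Buckets indexed by that step therefore maintain the list of wide gaps in constant time per change. So row $y$ takes $O(n)$ time plus constant time per wide gap, which sums to $O(n^2)$. The second maximum is computed symmetrically, fixing $y'$. The two results for a gap are matched through its assigned vertex. An optimal set is recovered from the recorded maximizers.
\end{proof}

We close with the question that remains. The algorithm for \prob{MaxRCH} relies on opposite chains being paths with the same gains in the same network, which is what makes Lemmas~\ref{lem:three} and~\ref{lem:formula} work. This is no longer so when the interior of the hull is weighted or constrained. We do not know whether any of the three problems of this section can be solved in $O(n^{2-\varepsilon})$ time.

\section*{Summary of notation}
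\begin{center}
\begin{tabular}{llc}
Notation & Description & Section\\\hline
$\kappa=(a,b,c,d)$ & Frame defining the regions $\NW,\NE,\SE,\SW$ & \ref{sec:size}\\
$W$, $W'$ & Largest unions of two opposite decreasing, increasing chains & \ref{sec:size}\\
$\pi$, $\sigma$, $\lambda$ & Longest decreasing chain, longest increasing chain, $|\pi|$ & \ref{sec:size}\\
$C(f)$ & Points collected by the route $f$ & \ref{sec:size}\\
$K$, $K'$ & Chain lengths in $P_{\NW}\cap\NW$ and $P_{\SE}\cap\SE$ & \ref{sec:size}\\
$D_u$, $W^{uv}$ & Chain length in $H_u$; $W$ without $H_u$ and $H_v$ & \ref{sec:size}\\\hline
$\phi_t$, $T_I$, $\Gamma_I$ & Score of $p_t$; operator and grid of the interval $I$ & \ref{sec:weight}\\\hline
$\Omega$, $\Omega'$ & Locations with three prescribed kinds of witness & \ref{sec:area}\\
$G$, $G'$ & Largest areas of free $\Omega$, $\Omega'$ with a given corner & \ref{sec:area}\\
\end{tabular}
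\end{center}

\end{document}
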